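\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Distance between Two L\'evy Processes and\\ Strong Convergence of Subordinators to Extremal Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two arbitrary L\'evy processes in $\R^d$, the largest total variation distance between their marginals up to time $t$ is determined, up to absolute constants, by the difference of the generators applied to the law of one of them. If that process is stable or has a unimodal L\'evy measure, the estimate is explicit in the characteristics. For a subordinator $(X_t)_{t\ge0}$ it yields a necessary and sufficient condition for $-t\log X_t$ to converge to its extremal limit in total variation, together with the exact rate. A necessary and sufficient condition for the local limit theorem is also found. Both conditions are given for a general slowly varying normalization.
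\end{abstract}

\section{Introduction}

Bar-Lev, L\"opker and Stadje \cite{BLS} proved that, for a pure jump subordinator, $-t\log X_t$ has an exponential limit as $t\downarrow0$ precisely when the tail of the L\'evy measure grows logarithmically at the origin. Kella and L\"opker \cite{KL} extended this to convergence of $(-t\log X_{ts})_{s>0}$ to an extremal process, and Maller and Schindler \cite{MS} treated general slowly varying tails. For sums of independent variables such theorems go back to \cite{Dar,Kas}. All of these results concern weak convergence. They do not tell whether the limit approximates the probability of every event, how large the error is, or whether the densities converge. For sums attracted to a stable law, the first and third questions are settled by the theorems of Prokhorov and Gnedenko \cite[Chapter 4]{IL}. For extremal limits, the local results known to us (\cite{AB} for random walks, \cite{GRT} for isotropic unimodal processes) assume that the jumps already have a regularly varying mass function or density.

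We will answer all three questions by necessary and sufficient conditions. The first two belong to a more general problem, that of reading the total variation distance between the marginals of two L\'evy processes from their characteristics. The classical theory on path space \cite[Section 33]{Sato} gives nothing when, for instance, the two L\'evy measures are infinite and mutually singular. Upper bounds in the presence of a Gaussian component are given in \cite{MR}, and the Gaussian approximation of small jumps is studied in \cite{CDM}. In Section 3 we show that for \emph{any} two L\'evy processes, with laws $P_t,Q_t$ and forward generators $\gen_X,\gen_Y$,
\[
\sup_{s\le t}\|P_s-Q_s\|\ \asymp\ 1\wedge\sup_{s\le t}\,s\,\|(\gen_X-\gen_Y)Q_s\|
\]
with absolute constants. There is a corresponding estimate for every $L^p$ norm of the likelihood ratio. If the second process is stable or has a unimodal L\'evy measure, then $Q_s$ can be replaced by a Gaussian kernel, and we also characterize when $\|P_t-Q_t\|\to0$ as $t\to\infty$. Nothing is assumed about the first process. The upper bound uses a series of the type found in \cite{Berg} and \cite[Chapter 13]{HP}. Describing an error through its leading term is in the spirit of \cite{Hall}, and semigroups at distance $O(t)$ were characterized in \cite{Rob}. To our knowledge the two-sided estimate is new.

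In Section 4 we deduce that $-t\log X_t$ tends in total variation to the exponential law with rate $\gamma$ if and only if the L\'evy measure $\nu$ and the measure $\nu_0(dx)=\gamma x^{-1}1_{(0,1]}(x)\,dx$ satisfy
\[
\frac1r\int_0^\infty\big|\nu(x,x+r]-\nu_0(x,x+r]\big|\,dx=o(\log(1/r)),\qquad r\downarrow0,
\]
and that the left side determines the rate. Section 5 contains the criterion for convergence of the densities. It also shows by examples that weak, total variation and local convergence are three different properties here.

\section{Setup and review}

Let $(X_t)_{t\ge0}$ and $(Y_t)_{t\ge0}$ be L\'evy processes in $\R^d$ with laws $P_t$ and $Q_t$. We write $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, so that $\hat P_t=e^{-t\psi_X}$ and $\hat Q_t=e^{-t\psi_Y}$. If $X$ has characteristics $(b,\Sigma,\nu)$, its forward generator is
\[
\gen_Xf(x)=-b\cdot\nabla f(x)+\tfrac12\tr(\Sigma\nabla^2f(x))+\int\big(f(x-y)-f(x)+1_{\{|y|\le1\}}y\cdot\nabla f(x)\big)\nu(dy).
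\]
It maps Schwartz functions to integrable functions and multiplies Fourier transforms by $-\psi_X$. Put $\D=\gen_X-\gen_Y$. For a finite signed measure $\mu$ we define $\D\mu$ as the finite signed measure with transform $(\psi_Y-\psi_X)\hat\mu$. If there is no such measure, all norms of $\D\mu$ are infinite by convention.

Integrable functions are identified with measures, $\|\cdot\|$ is the total variation norm, $\delta_a$ is the unit mass at $a$, and $g_r$ is the centered Gaussian density with covariance $r^2I$. The letters $c,C$ denote positive constants, and $\asymp$ means that the ratio of two quantities lies between two such constants.

Set $\|\mu\|_{1,t}=\|\mu\|$. For $1<p\le\infty$ let $\|\mu\|_{p,t}$ be the norm of $d\mu/dQ_t$ in $L^p(Q_t)$, taken to be infinite if this density does not exist. Thus $\|P_t-Q_t\|_{2,t}^2$ is the $\chi^2$-divergence. These norms are complete and satisfy
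\begin{equation}\label{norms}
\|\mu\|\le\|\mu\|_{p,t},\qquad\|Q_t\|_{p,t}=1,\qquad\|\mu*\mu'\|_{p,s+t}\le\|\mu\|_{p,s}\|\mu'\|_{p,t}.
\end{equation}
Indeed, if $\mu=fQ_s$ and $\mu'=f'Q_t$, then the density of $\mu*\mu'$ with respect to $Q_{s+t}$ is the conditional expectation of $f(Y_s)f'(Y_{s+t}-Y_s)$ given $Y_{s+t}$.

In Sections 4 and 5, $X$ will be a pure jump subordinator, and we write
\[
\bar\nu(x)=\nu(x,\infty),\qquad\theta(x)=\int_{(0,x]}y\,\nu(dy).
\]
Excluding jumps larger than $r$ and applying Markov's inequality to the remaining ones gives
\begin{equation}\label{small}
P_t[0,u)\ge e^{-t\bar\nu(r)}\big(1-t\theta(r)/u\big),\qquad t,r,u>0.
\end{equation}
Let $E_\gamma$ be exponential with rate $\gamma\in(0,\infty)$. The following result of \cite{BLS,KL} is our point of departure, although the proofs will not use it.

\begin{theorem}\label{weak}
For a pure jump subordinator the following are equivalent:
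\begin{enumerate}
\item[{\rm(W1)}] $-t\log X_t$ converges in distribution to $E_\gamma$ as $t\downarrow0$.
\item[{\rm(W2)}] $\bar\nu(x)\sim\gamma\log(1/x)$ as $x\downarrow0$.
\end{enumerate}
In that case, for $0=s_0<s_1<\dots<s_n$, the vector $(-t\log X_{ts_k})_{k\le n}$ converges in distribution to the running minima of independent exponential variables with rates $\gamma(s_k-s_{k-1})$. These are the finite dimensional distributions of an extremal process.
\end{theorem}

To cover general normalizations, we fix a nonincreasing function $\lambda(x)=\ell(x)/x\ge0$ on $(0,\infty)$, with $\ell$ slowly varying at zero. We assume that $\Lambda(x)=\int_x^\infty\lambda(y)\,dy$ is finite and that $\Lambda(0+)=\infty$. By Karamata's theorem \cite[Section 1.5]{BGT}, $\Lambda$ is slowly varying at zero, $\ell=o(\Lambda)$, and $\int_0^xy\lambda(y)\,dy\sim x\ell(x)$. Let $\nu_0(dx)=\lambda(x)\,dx$, and let $M_t$ be the law with density
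\[
m_t(x)=t\lambda(x)e^{-t\Lambda(x)}.
\]
This is the law of the largest jump up to time $t$ of a subordinator with L\'evy measure $\nu_0$. Its image under $t\Lambda$ is the law of $E_1$. We call $\lambda(x)=\gamma x^{-1}1_{(0,1]}(x)$ the \emph{logarithmic case}. There $\|P_t-M_t\|$ equals the total variation distance between the laws of $-t\log X_t$ and $E_\gamma$.

\section{The distance between two L\'evy processes}

Define
\[
A_t=t\,\D Q_t,\qquad D_p(t)=\sup_{0<s\le t}\|P_s-Q_s\|_{p,s},\qquad H_p(t)=\sup_{0<s\le t}\|A_s\|_{p,s}.
\]

\begin{theorem}\label{general}
For any two L\'evy processes in $\R^d$, any $p\in[1,\infty]$ and any $t>0$,
\begin{equation}\label{twosided}
\tfrac14\big(1\wedge H_p(t)\big)\le1\wedge D_p(t)\le4\big(1\wedge H_p(t)\big).
\end{equation}
If $H_p(t)\le1/4$, then $\|P_t-Q_t-A_t\|_{p,t}\le9H_p(t)^2$. If in addition every $Q_s$, $s>0$, is absolutely continuous, then so is every $P_s$.
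\end{theorem}

In particular, $\|P_t-Q_t\|_{p,t}\to0$ as $t\downarrow0$ if and only if $\|A_t\|_{p,t}\to0$, and in that case $D_p=H_p+O(H_p^2)$.

\begin{proof}
Put $a_s=s(\psi_Y-\psi_X)e^{-s\psi_Y}$, which is the transform of $A_s$ when this measure exists. Suppose that $H=H_p(t)\le1/4$ and $s\le t$. Expanding $e^{s(\psi_Y-\psi_X)}$ gives
\[
e^{-s\psi_X}=e^{-s\psi_Y}+\sum_{n\ge1}\frac{n^n}{n!}\,a_{s/n}^n .
\]
By \eqref{norms} and $n^n/n!\le e^{n-1}$, the $n$th term is the transform of a measure whose $\|\cdot\|_{p,s}$-norm is at most $e^{n-1}H^n$. Hence
\begin{equation}\label{series}
P_s=Q_s+\sum_{n\ge1}\frac{n^n}{n!}\,A_{s/n}^{*n},
\end{equation}
with convergence in norm. It follows that
\[
\|P_s-Q_s\|_{p,s}\le\frac{H}{1-eH}\le4H,\qquad\|P_s-Q_s-A_s\|_{p,s}\le\frac{eH^2}{1-eH}\le9H^2 .
\]
If the $Q_s$ are absolutely continuous, then so is $A_s=2A_{s/2}*Q_{s/2}$. By \eqref{series}, so is $P_s$ for $s\le t$, and hence for all $s$.

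For the converse, introduce the measures
\[
B_s=Q_s*(P_s-Q_s),\qquad R_s=\frac1s\int_0^s(P_u-Q_u)*Q_{s-u}\,du .
\]
Since
\[
\hat P_s-\hat Q_s=(\psi_Y-\psi_X)\int_0^s\hat P_u\hat Q_{s-u}\,du=s(\psi_Y-\psi_X)(\hat R_s+\hat Q_s),
\]
multiplication by $2\hat Q_s$ yields
\begin{equation}\label{recursion}
a_{2s}=2\hat B_s-2\hat R_s\,a_s .
\end{equation}
Suppose now that $D=D_p(t)\le1/4$. For $s\le t$ we have $\|B_s\|_{p,2s}\le D$ and $\|R_s\|_{p,s}\le D$. We iterate \eqref{recursion}, starting from $a_s$. After $n$ steps the remainder is bounded by $(2D)^n|a_{s/2^n}(\xi)|$, which tends to zero for each $\xi$. Thus $a_s$ is the transform of
\[
-\sum_{n\ge1}(-2)^n\,R_{s/2}*\dots*R_{s/2^{n-1}}*B_{s/2^n},
\]
where the first term is $2B_{s/2}$. As $s/2+\dots+s/2^{n-1}+2s/2^n=s$, the $n$th term has $\|\cdot\|_{p,s}$-norm at most $(2D)^n$. So $A_s$ exists and $\|A_s\|_{p,s}\le2D/(1-2D)\le4D$.

We have proved the right inequality in \eqref{twosided} when $H\le1/4$ and the left one when $D\le1/4$. In the remaining cases they are trivial.
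\end{proof}

We next remove $Q_s$ from the estimate for $p=1$. Let $\Sigma_Y$ and $\nu_Y$ be the Gaussian covariance and the L\'evy measure of $Y$, and put
\[
h(r)=\frac{\tr\Sigma_Y}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu_Y(dy).
\]
From now on we assume that $h(0+)=\infty$, which only excludes compound Poisson processes with drift. Then $h$ is continuous and strictly decreasing to zero, and $r^2h(r)$ is nondecreasing. Define $r_t$ by $h(r_t)=1/t$. We call $Y$ \emph{smoothing} if
\[
\omega(K)=\sup\big\{\|Q_s*(\delta_a-\delta_0)\|:\ s\,h(|a|)\ge K\big\}\to0\qquad\text{as }K\to\infty .
\]
Lemma \ref{smoothing} below shows that nondegenerate stable processes and processes with unimodal L\'evy measures are smoothing.

Let $V$ be integrable with integral one, and put $V_r(x)=r^{-d}V(x/r)$. For a smoothing process, dominated convergence gives
\begin{equation}\label{kernel}
\|Q_s*(\delta_0-V_r)\|\le\int|V(a)|\,\omega\Big(\frac{s\,h(r)}{1\vee|a|^2}\Big)\,da\to0\qquad\text{as }s\,h(r)\to\infty .
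\end{equation}
Letting $r\downarrow0$ shows in particular that each $Q_s$ is absolutely continuous.

\begin{theorem}\label{explicit}
Let $Y$ be smoothing and let $X$ be any L\'evy process. Then, for all $t>0$,
\[
\sup_{s\le t}\|P_s-Q_s\|\asymp1\wedge G(t),\qquad\text{where}\quad G(t)=\sup_{r\le r_t}\frac{\|\D g_r\|}{h(r)} .
\]
The constants depend only on $d$ and $\omega$.
\end{theorem}

\begin{proof}
By Theorem \ref{general} and $D_1\le2$, it is enough to show that $H_1(t)\asymp G(t)$.

Use \eqref{kernel} to choose $K\ge1$ such that $\|Q_s*(\delta_0-g_r)\|\le1/4$ whenever $sh(r)\ge K$. Given $s\le t$, let $h(r)=2K/s$, so that $r\le r_t$. At the level of Fourier transforms,
\[
\D Q_s=\D g_r*Q_s+\D Q_{s/2}*\big(Q_{s/2}*(\delta_0-g_r)\big).
\]
The first term has norm at most $2KG(t)/s$, and the last factor has norm at most $1/4$. Iterate this identity with $s/2,s/4,\dots$ in place of $s$. The transform of the remainder is bounded by $4^{-n}|\psi_X-\psi_Y|$, so
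\[
\|\D Q_s\|\le\sum_{n\ge0}4^{-n}\,\frac{2^{n+1}KG(t)}{s}=\frac{4KG(t)}{s}.
\]
Hence $H_1(t)\le4KG(t)$.

For the other inequality, fix $\rho>0$. Change the drift of $Y$ so that its generator $\gen'$ has the compensator $1_{\{|y|\le\rho\}}y\cdot\nabla f$ and no other first order term. Taylor's formula gives $\|\gen'g_\rho\|\le C_dh(\rho)$ with some $C_d\ge1$. Integrating in time, we find for each $s$ a point $z$ with
\[
\|g_\rho*(Q_s-\delta_z)\|\le C_d\,s\,h(\rho).
\]
Take $\rho=r/\sqrt2$ and $s=\eta/h(r)$, where $\eta=1/(16C_d)$, and write
\[
\D g_r*\delta_z=\D g_r*Q_s-\D g_\rho*g_\rho*(Q_s-\delta_z).
\]
Put $N(r)=\|\D g_r\|/h(r)$. Since $h(\rho)\le2h(r)$, we obtain
\begin{equation}\label{absorb}
N(r)\le\eta^{-1}s\,\|\D g_r*Q_s\|+\tfrac14N(r/\sqrt2).
\end{equation}
If $r\le r_t$, then $s\le t$ and the first term on the right is at most $H_1(t)/\eta$. Moreover $\|\D g_r\|=O(r^{-2})$ as $r\downarrow0$, so that $N(2^{-n/2}r)=O(2^n)$. Iterating \eqref{absorb} therefore gives $G(t)\le\frac43H_1(t)/\eta$.
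\end{proof}

\begin{lemma}\label{smoothing}
$Y$ is smoothing, whatever its drift, in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $d=1$ and $\nu_Y$ has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.
\item[{\rm(ii)}] $\Sigma_Y$ is a multiple of the identity and $\nu_Y$ has a density that is a nonincreasing function of $|y|$.
\item[{\rm(iii)}] $Y$ is stable and $Y_1$ is not concentrated on a hyperplane.
\end{enumerate}
In the first two cases $\omega(K)\le CK^{-1/2}$, with $C$ depending only on $d$.
\end{lemma}

\begin{proof}
In case (iii), with index $\alpha$, the variable $Y_s$ is distributed as a translate of $s^{1/\alpha}Y_1$, and $h(r)=h(1)r^{-\alpha}$. Since $Y_1$ has a density, the claim follows from the continuity of translations in $L^1$.

For the other cases, let $\mu$ be a rotation invariant log-concave law (a symmetric one if $d=1$) whose coordinates have variance $v>0$. Its density decreases with $|y|$. Its one dimensional marginal is log-concave, so it has a density bounded by $v^{-1/2}$ \cite[Lemma 5.5]{LV}. Hence
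\begin{equation}\label{logconcave}
\|\mu*(\delta_a-\delta_0)\|=2\mu\{|y_1|\le|a|/2\}\le2\big(1\wedge|a|v^{-1/2}\big).
\end{equation}
By monotonicity, $\nu_Y=\int U_u\,\Pi(du)$ for some measure $\Pi$. Here $U_u$ is the uniform law on the interval between $0$ and $u$ in case (i), and on the centered ball of radius $u$ in case (ii). Let $(u_j)$ be a Poisson process with intensity $s\Pi$, and put $Z=s\tr\Sigma_Y+\sum_ju_j^2$.

For $\eps>0$, the law $Q_s$ has as a convolution factor the law of a Gaussian vector with covariance $s\Sigma_Y$ plus finitely many conditionally independent summands with laws $U_{u_j}$, $|u_j|>\eps$. Given $(u_j)$, this sum is a translate of a law as in \eqref{logconcave}, or is zero. Applying \eqref{logconcave} and letting $\eps\downarrow0$, we get
\[
\|Q_s*(\delta_a-\delta_0)\|\le C\,\E\big(1+Z/|a|^2\big)^{-1/2}=\frac C{\sqrt\pi}\int_0^\infty w^{-1/2}e^{-w}\,\E e^{-wZ/|a|^2}\,dw .
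\]
Now $U_u$ is carried by $\{|y|\le|u|\}$, and $1-e^{-wx}\ge\frac12(1\wedge w)(1\wedge x)$. The last expectation is therefore at most $\exp(-\frac12(1\wedge w)sh(|a|))$, and the integral is at most $C(sh(|a|))^{-1/2}$.
\end{proof}

\begin{remark}
Let $Y$ be nondegenerate stable with index $\alpha\in(0,2]$, and let $\beta>0$. Theorem \ref{explicit} says that $\|P_t-Q_t\|=O(t^\beta)$ as $t\downarrow0$ if and only if $\|\D g_r\|=O(r^{\alpha(\beta-1)})$ as $r\downarrow0$.
\end{remark}

For large times, and again in Section 5, we need a Littlewood--Paley decomposition. From here on, $V$ is a fixed real Schwartz function with $\hat V=1$ on $\{|\xi|\le1\}$ and $\hat V=0$ on $\{|\xi|\ge2\}$. If $r'\le r/2$, then $V_{r'}*V_r=V_r$, so that
\begin{equation}\label{band}
V_{r'}-V_r=V_{r'}*(\delta_0-V_r).
\end{equation}
Likewise $\delta_0-V_r=(\delta_0-V_r)*(\delta_0-V_{2r})^{*n}$ for every $n$. Taking $n=\lfloor t/s\rfloor$ shows that, for any L\'evy process,
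\begin{equation}\label{power}
\|P_s*(\delta_0-V_{2r})\|\le e^{-1}\quad\Longrightarrow\quad\|P_t*(\delta_0-V_r)\|\le Ce^{-t/s}\ \text{ for all }t>0,
\end{equation}
where $C=e(1+\|V\|)$.

\begin{theorem}\label{large}
Let $Y$ be smoothing and let $X$ be any L\'evy process. Then $\|P_t-Q_t\|\to0$ as $t\to\infty$ if and only if some $P_t$ has a nonzero absolutely continuous part and $\|\D g_r\|=o(h(r))$ as $r\to\infty$.
\end{theorem}

\begin{proof}
Assume that $\|P_t-Q_t\|\to0$. The first condition holds because $Q_t$ is absolutely continuous. The function $\phi(s)=s\|\D g_1*Q_s\|$ is bounded on bounded sets, and \eqref{recursion} gives
\[
\phi(2s)\le2\|B_s\|+2\|R_s\|\phi(s).
\]
Both $\|B_s\|$ and $\|R_s\|$ vanish as $s\to\infty$, hence so does $\phi(s)$. By \eqref{absorb}, $N(r)\le o(1)+\frac14N(r/\sqrt2)$ as $r\to\infty$. Since $N$ is locally bounded, $N(r)\to0$.

Conversely, assume the two conditions. As $\hat V_{1/2}/\hat g_1$ is smooth and compactly supported, $\|\D V_{r/2}\|\le C\|\D g_r\|=o(h(r))$. Comparing transforms shows that
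\begin{equation}\label{exp}
P_t*V_r=Q_t*V_r*\exp(t\,\D V_{r/2}),
\end{equation}
where the exponential is the convolution series. By \eqref{kernel} and \eqref{power}, $\|Q_t*(\delta_0-V_r)\|\le Ce^{-cth(r)}$ for all $t,r>0$.

Fix $L>0$ and define $\rho_j$ by $th(\rho_j)=4^jL$, so that $\rho_{j+1}\le\rho_j/2$. By \eqref{exp}, $\|(P_t-Q_t)*V_{\rho_0}\|\to0$ as $t\to\infty$. Choose $\rho_*$ with $\|\D V_{r/2}\|\le ch(r)/8$ for $r\ge\rho_*$, and let $J$ be the largest index with $\rho_J\ge\rho_*$. For $j<J$, \eqref{band} and \eqref{exp} give
\[
\|P_t*(V_{\rho_{j+1}}-V_{\rho_j})\|\le C\exp(-c4^jL/2).
\]
Since $h(\rho_J)\ge h(\rho_*)/4$, the numbers $\rho_J$ stay bounded as $t\to\infty$.

If $P_u$ has a nonzero absolutely continuous part, then $P_{2u}$ dominates a positive multiple of the uniform law on some ball. So $P_t$ is a mixture of laws that contain a binomial number of such uniform factors, and this number tends to infinity in probability. By \eqref{logconcave}, $\|P_t*(\delta_0-V_{\rho_J})\|\to0$. Altogether,
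\[
\limsup_{t\to\infty}\|P_t-Q_t\|\le C\sum_{j\ge0}\exp(-c4^jL/2),
\]
and it remains to let $L\to\infty$.
\end{proof}

\section{Convergence to the extremal limit in total variation}

Let $X$ be a pure jump subordinator, and let $Y$ be the pure jump subordinator with L\'evy measure $\nu_0$. By Lemma \ref{smoothing}, $Y$ is smoothing. By Karamata's theorem, $h(r)\sim\Lambda(r)$ as $r\downarrow0$. Put
\[
S(r)=\frac1r\int_0^\infty\big|\nu(x,x+r]-\nu_0(x,x+r]\big|\,dx .
\]

\begin{theorem}\label{tv}
The following are equivalent:
\begin{enumerate}
\item[{\rm(T1)}] $\|P_t-M_t\|\to0$ as $t\downarrow0$.
\item[{\rm(T2)}] $S(r)=o(\Lambda(r))$ as $r\downarrow0$.
\end{enumerate}
If they hold, then $X_t$ has a density for every $t>0$. In the logarithmic case, for every $X$ and all $t\le1/\gamma$,
\begin{equation}\label{rate}
t+\sup_{s\le t}\|P_s-M_s\|\ \asymp\ t+\Big(1\wedge\sup_{r\le r_t}\frac{S(r)}{\log(1/r)}\Big),
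\end{equation}
where $r_t=\exp(\frac12-\frac1{\gamma t})$ and the constants depend only on $\gamma$.
\end{theorem}

Thus, for $0<\beta\le1$, the distance between the laws of $-t\log X_t$ and $E_\gamma$ is $O(t^\beta)$ if and only if $S(r)=O((\log(1/r))^{1-\beta})$.

\begin{proof}
We first compare $Q_t$ with $M_t$. At most one jump of $Y$ up to time $t$ exceeds the sum of all the others. By the Mecke formula for Poisson processes and the monotonicity of $\lambda$,
\[
Q_t(dx)\ge t\int_{[0,x/2)}\lambda(x-z)\,Q_t(dz)\,dx\ge t\lambda(x)\,Q_t[0,x/2)\,dx .
\]
Apply \eqref{small} to $Y$ with $u=r=x/2$. It follows that $Q_t\ge(1-o(1))M_t$ on $\{x:1/K\le t\Lambda(x)\le K\}$, for each $K>1$. This set has $M_t$-measure $e^{-1/K}-e^{-K}$, so $\|Q_t-M_t\|\to0$. In the logarithmic case the same bound reads $Q_t\ge2^{-\gamma t}(1-\gamma t)M_t$ on the whole line, and hence $\|Q_t-M_t\|\le4\gamma t$. In that case also $h(r)=\gamma\log(1/r)+\gamma/2$ for $r\le1$.

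In view of Theorems \ref{general} and \ref{explicit}, all assertions will follow once we show that
\begin{equation}\label{GS}
G(t)\asymp\sup_{r\le r_t}S(r)/h(r)
\end{equation}
for $t$ in a bounded interval.

Let $\kappa_r$ be the uniform density on $(0,r]$, and let $T=\bar\nu-\Lambda$ on $(0,\infty)$ and $T=0$ elsewhere. Then $\D\kappa_r(x)=(T(x-r)-T(x))/r$ almost everywhere. Writing $T(x)=\sum_{k\ge0}(T(x+kr)-T(x+kr+r))$ shows that
\begin{equation}\label{tail}
\frac1r\int_0^r|T(x)|\,dx\le S(r).
\end{equation}
Consequently $S(r)\le\|\D\kappa_r\|\le2S(r)$.

Put $G'=\sup_{u\le r_t}\|\D\kappa_u\|/h(u)$ and let $r\le r_t$. For $u\le r$ we have $h(u)\le(r/u)^2h(r)$. For $u>r$, the density $\kappa_u$ is an average of translates of $\kappa_v$, for some $v\in(r/2,r]$. In both cases
\[
\|\D\kappa_u\|\le4G'\,(1\vee r^2/u^2)\,h(r).
\]
The density $g_r$ is a mixture of translates of $\kappa_{2r\chi}$, where $\chi$ has the chi distribution with three degrees of freedom. Since $\E\chi^{-2}<\infty$, we get $G(t)\le CG'$.

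In the other direction, $g_{\rho/2}-g_\rho=g_{\rho/2}*(\delta_0-g_{\rho\sqrt3/2})$ and $\|\kappa_r*(\delta_0-g_{\rho\sqrt3/2})\|\le2\rho/r$. Summing over $\rho=2^{-j}r$ gives
\[
\|\D\kappa_r\|\le\|\D g_r\|+2\sum_{j\ge0}2^{-j}\|\D g_{2^{-j-1}r}\|.
\]
Potter's bound yields $h(2^{-j-1}r)\le C2^{j/2}h(r)$, so $G'\le CG(t)$. This proves \eqref{GS}.
\end{proof}

\begin{remark}
Under (T2), the independent variables $t\Lambda(X_{ts_k}-X_{ts_{k-1}})$, $k\le n$, converge jointly in total variation to exponential variables with rates $s_k-s_{k-1}$. Their running minima form the extremal process, as in Theorem \ref{weak}. Passing to increments cannot be avoided, since the extremal process takes equal values at two given times with positive probability, whereas $X$ does not.
\end{remark}

\section{Convergence of the densities}

For small $x$ and $K\ge1$, define $x_K\le x$ by $\Lambda(x_K)=K\Lambda(x)$. In the logarithmic case $x_K=x^K$. By slow variation, $y_{K'}=o(x_K)$ whenever $K'>K$ and $y\asymp x\downarrow0$.

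\begin{theorem}\label{local}
For a pure jump subordinator the following are equivalent:
\begin{enumerate}
\item[{\rm(L1)}] For every $K>1$ and all small $t$, the law $P_t$ has a density $p_t$ on the set $\{x:1/K\le t\Lambda(x)\le K\}$, and $p_t/m_t\to1$ uniformly on this set as $t\downarrow0$.
\item[{\rm(L2)}] The following two conditions hold.
\begin{enumerate}
\item[{\rm(a)}] For every $K>1$, $\ \nu(x,x+x_K]\sim x_K\lambda(x)$ as $x\downarrow0$.
\item[{\rm(b)}] For every $\eps>0$ there is a constant $C$ such that, for all sufficiently small $x$ and all $K\ge1$, $\ \nu(x,x+x_K]\le Ce^{\eps K}x_K\lambda(x)$.
\end{enumerate}
\end{enumerate}
In that case $p_t$ can be chosen continuous on the set in {\rm(L1)}.
\end{theorem}

In the logarithmic case, (L1) says that the density of $-t\log X_t$ tends to $\gamma e^{-\gamma y}$, locally uniformly on $(0,\infty)$.

\begin{proof}
Let $\mu(dy)=y\,\nu(dy)$. Differentiating the Laplace transform of $P_t$ once and twice gives the familiar identities
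\begin{equation}\label{moments}
z\,P_t(dz)=t\,(\mu*P_t)(dz),\qquad z^2P_t(dz)=\big((t\,y^2\nu+t^2\mu*\mu)*P_t\big)(dz).
\end{equation}

\emph{(L2) implies (L1).} Approximate an interval from inside and outside by consecutive intervals of the form $(y,y+y_{K+1}]$. Then (a) shows that, for each $K>1$,
\begin{equation}\label{tile}
\nu(I)\sim\nu_0(I)\quad\text{uniformly over intervals }I\subset[x/4,4x]\text{ of length at least }x_K .
\end{equation}
In particular $\bar\nu\sim\Lambda$ and $\theta(x)=O(x\ell(x))$.

We check (T2). Given $K>1$, define $x^*$ by $\Lambda(x^*)=\Lambda(r)/K$, and split the integral defining $S(r)$ at $r$ and $x^*$. The range $x<r$ contributes $O(\ell(r))$. For $r\le x\le x^*$ we have $r\ge x_K$, so this range contributes $o(\Lambda(r))$ by \eqref{tile}. The range $x>x^*$ contributes at most $\bar\nu(x^*)+\Lambda(x^*)\sim2\Lambda(r)/K$. As $K$ is arbitrary, (T2) holds.

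Therefore $\|P_s-Q_s\|\to0$ as $s\downarrow0$. Together with \eqref{kernel}, this shows that the hypothesis of \eqref{power} holds for $s=L/\Lambda(r)$, if $L$ is a large constant and $r$ is small. Hence
\begin{equation}\label{decay}
\|P_t*(\delta_0-V_r)\|\le Ce^{-ct\Lambda(r)}\qquad\text{for all }t>0\text{ and small }r .
\end{equation}

Now fix $K>1$ and let $t\downarrow0$, with $1/K\le t\Lambda(x)\le K$. Then $x\to0$ and $t\ell(x)\to0$. Let $\sigma_1$ and $\sigma_2$ be the restrictions of $y^2\nu$ and $\mu*\mu$ to $[0,2x]$, and put $\sigma=t\sigma_1+t^2\sigma_2$. By \eqref{moments}, the measure $F=\sigma*P_t$ agrees with $z^2P_t(dz)$ on $[0,2x]$. For a positive measure $\tau$ write $|\tau|_r=\sup_y\tau(y,y+r]/r$. The rapid decay of $V$ gives $\|\tau*V_r\|_\infty\le C|\tau|_r$.

Let $\rho_j=x_{2^j}$, so that $\rho_{j+1}\le\rho_j/2$ for small $x$. We use \eqref{band}, \eqref{decay} and Lemma \ref{density} below with $\eps=c/(4K)$, and obtain
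\begin{align*}
\|F*(V_{\rho_{j+1}}-V_{\rho_j})\|_\infty&\le\|\sigma*V_{\rho_{j+1}}\|_\infty\,\|P_t*(\delta_0-V_{\rho_j})\|\\
&\le C\,tx\ell(x)\exp\big(\eps2^{j+1}-c2^j/K\big)=C\,tx\ell(x)\exp\big(-c2^{j-1}/K\big).
\end{align*}
So the functions $F*V_{\rho_j}$ converge uniformly, and $F$ has a continuous density. Thus $P_t$ has a continuous density $p_t$ on $(0,2x)$, and for every $J\ge1$
\begin{equation}\label{remainder}
\big|x^2p_t(x)-F*V_{\rho_J}(x)\big|\le C\,tx\ell(x)\sum_{j\ge J}\exp\big(-c2^{j-1}/K\big),
\end{equation}
where $C$ does not depend on $J$.

Keep $J$ fixed. By Lemma \ref{density}, the function $f=\sigma*V_{\rho_J}$ is $O(tx\ell(x))$ on the whole line, and the part that comes from $\sigma_2$ is $o(tx\ell(x))$. Since $\rho_J=o(x)$ and $V$ decays rapidly, $f(y)=o(tx\ell(x))$ uniformly for $y\le-x$. For $y\in[x/2,x]$, cut the interval $[y-R\rho_J,y+R\rho_J]$ into pieces of length $\rho_{J+1}=o(\rho_J)$ and apply \eqref{tile} to each piece. The rest of the line contributes at most $C|\sigma|_{\rho_J}/R$ to $f(y)$. Letting $R$ grow, we find that
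\[
f(y)=ty\ell(x)+o(tx\ell(x))\qquad\text{uniformly on }[x/2,x].
\]
By (T1), $P_t[0,ax]=e^{-t\Lambda(x)}+o(1)$ for every fixed $a>0$. In particular, $P_t(ax,2x]\to0$ for arbitrarily small $a$. It follows that
\[
F*V_{\rho_J}(x)=\int f(x-z)\,P_t(dz)=tx\ell(x)\big(e^{-t\Lambda(x)}+o(1)\big).
\]
Insert this in \eqref{remainder}, divide by $x^2$ and let $J\to\infty$. This gives (L1).

\emph{(L1) implies (L2).} Clearly (L1) implies (T1), and hence (T2). By \eqref{tail}, for small $r$,
\begin{equation}\label{rough}
\bar\nu(r)+\frac{\theta(r)}r=\frac1r\int_0^r\bar\nu(y)\,dy\le2\Lambda(r).
\end{equation}
Fix $\eps\in(0,1)$ and let $t=\eps/\Lambda(x)$ with $x\downarrow0$. By (L1), $p_t(z)\sim e^{-\eps}t\lambda(z)$ uniformly on $[x/4,3x]$.

Let $K\ge1$, $r=x_K$ and $0<u\le x$. The first identity in \eqref{moments} gives, for small $x$,
\[
tx\,\nu(x,x+r]\,P_t[0,u]\le3x\,P_t(x,x+r+u]\le6x(r+u)\,t\lambda(x).
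\]
Choose $u=x\wedge4\eps Kr$. Then $P_t[0,u]\ge\frac12e^{-2\eps K}$. If $u<x$ this follows from \eqref{small} and \eqref{rough}, and if $u=x$ it follows from $P_t[0,x]\to e^{-\eps}$. Therefore
\[
\nu(x,x+r]\le12(1+4\eps K)e^{2\eps K}r\lambda(x)\le12e^{6\eps K}r\lambda(x)
\]
for all small $x$, uniformly in $K$. This is (b). The case $K=1$ also shows that $\theta(x)=O(x\ell(x))$.

To prove (a), fix $K>1$ and put $r=x_K$ and $I=(x,x+r]$. By (b) there is a constant $C_K$, independent of $\eps$, with the following property for small $x$: every interval $(y,y+u]\subset[x/2,2x]$ with $u=r$ or $u=x_{2K}$ has $\mu$-measure at most $C_Ku\ell(x)$. By \eqref{moments} and (L1),
\[
\int\mu(I-z)\,P_t(dz)=\frac1t\int_Iz\,p_t(z)\,dz=r\ell(x)\big(e^{-\eps}+o(1)\big).
\]
We split the left side into three parts.
\begin{itemize}
\item For $z\le x_{2K}$ we have $\mu(I-z)=\mu(I)+o(r\ell(x))$, and the $P_t$-measure of this range tends to $e^{-2K\eps}$.
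\item The range $x_{2K}<z\le x/2$ contributes at most $C_Kr\ell(x)(2K\eps+o(1))$.
\item By Fubini's theorem, the range $z>x/2$ contributes at most
\[
\int_{(0,2x/3]}P_t(I-y)\,\mu(dy)\le C\theta(x)\,tr\lambda(x)=o(r\ell(x)).
\]
\end{itemize}
Hence every limit point $\varrho$ of $\mu(I)/(r\ell(x))$ satisfies $|\varrho e^{-2K\eps}-e^{-\eps}|\le2KC_K\eps$. Letting $\eps\downarrow0$ gives $\varrho=1$, which is (a).
\end{proof}

\begin{lemma}\label{density}
Assume {\rm(b)}. For every $\eps>0$ there is a constant $C$ such that, for small $x$ and all $r\le x$,
\[
|\sigma_1|_r\le Cx\ell(x)\,e^{\eps\Lambda(r)/\Lambda(x)},\qquad|\sigma_2|_r\le Cx\ell(x)^2\,e^{\eps\Lambda(r)/\Lambda(x)} .
\]
\end{lemma}

\begin{proof}
Write $W=e^{\eps\Lambda(r)/\Lambda(x)}$ and $w_k=2^{-k}x$, and let $\nu_k$ be the restriction of $\nu$ to $(w_k,2w_k]$, $k\ge0$. We claim that $|\nu_k|_r\le C\lambda(w_k)W$. For $r\le w_k$ this is (b) with $\eps/2$, because $\Lambda(y)\ge\Lambda(x)/2$ for $y\le2x$. For $r>w_k$ it follows from (b) with $K=1$, which also gives $\theta(y)=O(y\ell(y))$. By Potter's bounds,
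\[
|\sigma_1|_r\le\sum_k4w_k^2|\nu_k|_r\le CW\sum_kw_k\ell(w_k)\le CWx\ell(x).
\]
For $\sigma_2$ we decompose according to the larger of the two summands and obtain
\[
|\sigma_2|_r\le2\sum_k2w_k|\nu_k|_r\,\theta(2w_k)\le CW\sum_kw_k\ell(w_k)^2\le CWx\ell(x)^2.\qedhere
\]
\end{proof}

We close with three examples in the logarithmic case. All of them satisfy (W2).

\begin{example}
Let $\nu(dx)=\gamma(1+\sin\log x)\,x^{-1}dx$ on $(0,1]$. Then $S(r)\sim(2\gamma/\pi)\log(1/r)$. So there is no convergence in total variation, although the L\'evy density is smooth on $(0,1)$.
\end{example}

\begin{example}
Divide each block $(2^{-k},2^{1-k}]$, $k\ge1$, into cells of length $v_k=2^{-k-k^2}$, and move the $\nu_0$-mass of every cell to its right endpoint. Block $k$ contributes at most $C(1\wedge v_k/r)$ to $S(r)$, and at least $c$ if $v_k\ge4r$. Hence $S(r)\asymp\sqrt{\log(1/r)}$, and \eqref{rate} gives
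\[
\sup_{s\le t}\|P_s-M_s\|\asymp\sqrt t .
\]
Here $\nu$ is purely atomic, and yet $X_t$ has a density for all $t>0$. The atoms violate (b), so the local limit theorem fails.
\end{example}

\begin{example}
With the same cells, spread the mass of each cell of block $k$ uniformly over the first fraction $1/b_k$ of that cell, where $b_k\ge1$. Condition (a) always holds. For $x$ in block $k$, the ratio $\nu(x,x+x^K]/(x^K\lambda(x))$ is bounded when $K\le k/2$, and it is at most $C(b_{k-1}\vee b_k)$ for all $K$. It is of order $b_k$ when $x$ is the left endpoint of a cell and $x^K=v_k/b_k$, in which case $K=O(k+k^{-1}\log b_k)$. Consequently the local limit theorem holds if and only if $\log b_k=o(k)$.
\end{example}

\end{document}
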